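\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\defin}[1]{\emph{\textbf{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Baire}{\mathcal{N}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\KK}[1]{\N\langle #1\rangle}

\title{A direct diagonal argument for the open subsets\\ of the Kleene-Kreisel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Hoyrup \cite{Hoy17} proved that for a countable ordinal $\alpha\geq 2$, the
Kleene-Kreisel space $\KK{\alpha}$ has no basis continuously indexed by its own
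points. He also proved that for finite $k\geq 2$, the computable open subsets of
$\KK{k}$ can be listed neither from a $\Sigma^1_k$-set nor with a $\Delta^1_k$
oracle.

We give a short proof of both statements. Every open subset of $\KK{\alpha}$ is a
countable union of closed sets, and this allows us to write down, in one formula,
an open set that a given family misses. The same formula serves at every level,
in the continuous and in the computable setting.

\section{Introduction}

A space with no countable basis may still have a basis that depends continuously
on a parameter. De Brecht, Schr\"oder and Selivanov \cite{dBSS16} classified
spaces by the least level of the Kleene-Kreisel hierarchy in which this parameter
can be taken, and asked whether the classification is strict at each step. The
main theorem of \cite{Hoy17} (Theorem 6.4 there, Theorem \ref{thm_main} below)
answers the question from level $2$ on, by showing that $\KK{\alpha}$ cannot serve
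as its own parameter space.

The obstacle to Cantor's diagonal argument is that open sets cannot be
complemented. In \cite{Hoy17}, complementation is replaced by a multi-valued
operation without fixed points. Its output depends on the name of its input, so
the diagonal argument only applies to parameters having canonical names. One must
then show that $\KK{\alpha}$ is \emph{canonizable}: it is a continuous image of a
closed subset of itself that embeds in the Baire space. This is done twice, using
the hyperprojective classification of Schr\"oder and Selivanov
\cite{SS15a,SS15b} in the continuous case and Kreisel's normal form in the
computable case. The multi-valued method is developed further in \cite{Hoy22}. We
have not had access to the text of that article, and our comparisons refer to
\cite{Hoy17}.

Here the diagonal set is defined in terms of points, so no name has to be chosen.
The multifunctions, the canonizability lemmas and the computation of the
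complexity of the sets of names are all replaced by Lemma \ref{lem_fsigma} and
formula \eqref{eq_V}. In particular the continuous statement is proved without any
descriptive set theory.

We keep two ideas from \cite{Hoy17}: diagonalizing in a product, one section at a
time, and sending invalid parameters to the whole space when passing to
$\Sigma^1_k$-sets. The functionals in our formula form a sequential fan. Fans are
a familiar tool in the study of function spaces, see for instance
\cite{GTZ10,Sch10}.

Section \ref{sec_background} fixes the notation and states three classical facts,
versions of which are also used in \cite{Hoy17}. Section \ref{sec_param} contains
the diagonal argument, and Section \ref{sec_applications} derives the theorem. For
completeness, the classical facts are proved in the appendix.

\section{Background}\label{sec_background}

We work with represented spaces \cite{Wei00,Pau16}, whose points have names in
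$\Baire=\N^\N$. A function is \defin{computable} if a machine turns each name of an
argument into a name of its value, and \defin{continuous} if a machine does so with
some oracle. A point of a finite or countable product is named by interleaving
names of its coordinates. We write $[u]$ for the set of sequences that extend the
finite word $u$.

\paragraph{Open sets.}
A set is \defin{open} if membership in it is semidecidable from names with some
oracle, and \defin{computable open} if no oracle is needed. This is also the
meaning of ``open'' in a product. The open subsets of $\X$ form a represented space
$\O(\X)$. A function $\phi:\Y\to\O(\X)$ is continuous (resp.\ computable) exactly
when $\{(y,x):x\in\phi(y)\}$ is open (resp.\ computable open). The sections of a
set $U\subseteq\Y\times\X$ are written $U_y=\{x:(y,x)\in U\}$.

The space $\X$ is \defin{$\Y$-based} if the range of some continuous
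$\phi:\Y\to\O(\X)$ is a basis of its topology. The computable open subsets of $\X$
are \defin{$\Sigma^1_k$-enumerable} if they form the range of a computable function
defined on a $\Sigma^1_k$-subset of $\N$. They are \defin{enumerable relative to
$z$} if they all lie in the range of a $z$-computable function $\N\to\O(\X)$.

\paragraph{Basic sets.}
In a represented space, the \defin{basic set} $B_u$ consists of the points having
a name in $[u]$. It need not be open. However, if a machine semidecides a set $D$,
then $D$ is the union of the sets $B_u$ such that the machine accepts without
reading beyond $u$.

\subsection{Kleene-Kreisel functionals}

Let $\C(\Y,\N)$ be the space of continuous functions from $\Y$ to $\N$. The
Kleene-Kreisel spaces are defined for countable ordinals by
\[
\KK{0}=\N,\qquad \KK{\alpha+1}=\C(\KK{\alpha},\N),\qquad
\KK{\lambda}=\prod_{\beta<\lambda}\KK{\beta}\quad(\lambda\text{ limit}).
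\]
These spaces and their spaces of open sets are admissibly represented, so for
functions between them our notion of continuity is the topological one.

A sequence $p$ names the number $p(0)$. A name of $F\in\C(\Y,\N)$ is a list of
pairs $(u,n)$, coded by numbers, such that $F$ equals $n$ throughout $B_u$ for each
listed pair, and every name of a point of $\Y$ extends some listed $u$. This is
computably equivalent to the usual representation: the list allows one to evaluate
$F$, and from a machine for $F$ one lists the pairs $(u,n)$ such that it outputs
$n$ without reading beyond $u$.

A name of $F$ remains one if pairs satisfied by $F$ are put in front of it. Hence
the basic subset of $\C(\Y,\N)$ given by $u=(u_1,n_1)\cdots(u_r,n_r)$ is
\begin{equation}\label{eq_basic}
B_u=\{F: F(y)=n_i\text{ for all }i\leq r\text{ and all }y\in B_{u_i}\}.
\end{equation}

The next two facts go back to Kleene and Kreisel \cite{Kle59,Kre59}, see
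\cite{Nor80}. They are needed for the computable statement only.

\begin{fact}[Density theorem]\label{fact_density}
Let $k\in\N$. Given a word $u$, one can decide whether the basic set
$B_u\subseteq\KK{k}$ is non-empty, and if so compute a point $e_u\in B_u$.
\end{fact}

\begin{fact}[Kreisel's normal form]\label{fact_kreisel}
Let $1\leq k<\omega$. For each $\Sigma^1_k$-set $A\subseteq\Baire$ there is a
decidable predicate $R$ on $\Baire\times\KK{k}\times\N$ such that
$a\in A\iff\exists y\,\forall n\,R(a,y,n)$.
\end{fact}

\subsection{Retractions}

We call $\Y$ a continuous (resp.\ computable) \defin{retract} of $\X$ if there are
continuous (resp.\ computable) functions $s:\Y\to\X$ and $r:\X\to\Y$ with
$r\circ s=\mathrm{id}$. The third fact is the usual coding of tuples of functionals
by single functionals (cf.\ \cite{SS15a,SS15b}).

\begin{fact}\label{fact_coding}
Let $\alpha\geq 1$. Every finite or countable product of spaces $\KK{\beta}$ with
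$\beta\leq\alpha$ is a continuous retract of $\KK{\alpha}$. It is a computable
retract if $\alpha$ and the number of factors are finite.
\end{fact}

\section{Parametrizations}\label{sec_param}

In this section and the next one, $\X=\KK{\alpha}$ for a countable ordinal
$\alpha\geq 2$.

\subsection{Unions of closed sets}

The diagonal argument uses only the following property of $\X$.

\begin{lemma}\label{lem_fsigma}
Every open set $D\subseteq\X$ is the union of a sequence of closed sets $D_n$. If
$\alpha$ is finite and $D$ is computable, the relation $x\notin D_n$ can be made
semidecidable in $(x,n)$.
\end{lemma}

\begin{proof}
Basic sets are closed. This is trivial in $\N$. At a successor level,
\eqref{eq_basic} expresses $B_u$ as an intersection of closed sets
$\{F:F(y)=n\}$. At a limit level, $B_u$ is a product of basic sets of the factors,
so it is closed by induction. Now take a machine semideciding $D$. For $n$ coding a
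pair $(u,t)$, let $D_n=B_u$ if the machine accepts within $t$ steps without reading
beyond $u$, and $D_n=\emptyset$ otherwise.

For finite $\alpha$, it remains to semidecide $F\notin B_u$. In the notation of
\eqref{eq_basic}, use Fact \ref{fact_density} to search for $i\leq r$ and a word
$v$ extending $u_i$ with $B_v\neq\emptyset$ and $F(e_v)\neq n_i$. If the search
succeeds then $F\notin B_u$, as $e_v\in B_{u_i}$. Conversely, suppose that
$F(y)\neq n_i$ for some $y\in B_{u_i}$. Take a name of $y$ extending $u_i$. For a
long enough prefix $v$ of this name, $F$ is constant on $B_v$, so
$F(e_v)=F(y)\neq n_i$.
\end{proof}

\subsection{Diagonal argument}

Let $\Z=\C(\Baire,\N)$, where each element of $\Baire$ is its own name. This space
is computably isomorphic to $\KK{2}$. Let $\zero\in\Z$ be the null functional. For
$n,m\in\N$, define $f_{n,m}\in\Z$ and $p_{n,m}\in\Baire$ by
\[
f_{n,m}(p)=\begin{cases}1&\text{if }p(n)>m,\\0&\text{otherwise,}\end{cases}
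\qquad\qquad p_{n,m}=0^n\,(m+1)\,0^\omega .
\]
For fixed $n$, the functionals $f_{n,m}$ converge to $\zero$ as $m\to\infty$.
Indeed, the pairs $(u,0)$ with $|u|=n+1$ form a name of $\zero$, and any finitely
many of them begin a name of $f_{n,m}$ when $m$ is large.

\begin{proposition}\label{prop_diag}
For every open set $W\subseteq\X\times\Z$ there is an open set
$V\subseteq\X\times\Z$ such that $\zero\in V_x$ and $V_x\neq W_x$ for all $x\in\X$.
If $\alpha$ is finite and $W$ is computable, then $V$ can be taken computable.
\end{proposition}

\begin{proof}
Write $\{x:\zero\in W_x\}=\bigcup_nD_n$ as in Lemma \ref{lem_fsigma}, and let
\begin{equation}\label{eq_V}
(x,F)\in V\iff\forall n\,\Big[\,x\notin D_n\ \text{ or }\
\exists m\,\big(f_{n,m}\in W_x\text{ and }F(p_{n,m})=F(0^\omega)\big)\Big].
\end{equation}

\emph{The set $V$ is open.} The condition in square brackets is semidecidable in
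$(x,F,n)$, with an oracle in general and without one in the computable case. It
holds automatically when $F$ is constant on $[0^n]$: if $x\in D_n$, then the open
set $W_x$ contains $\zero$, hence some $f_{n,m}$, and $p_{n,m}\in[0^n]$. From a name
of $F$ one finds $N$ such that $F$ is constant on $[0^N]$, and it only remains to
check the finitely many conditions with $n<N$. The same observation shows that
$\zero\in V_x$ for all $x$.

\emph{The sections differ.} If $\zero\notin W_x$, we are done. Otherwise choose $n$
with $x\in D_n$, let $l$ be least such that $f_{n,l}\in W_x$, and put $F=f_{n,l}$.
Every $m$ with $f_{n,m}\in W_x$ satisfies $m\geq l$, so $F(p_{n,m})=1$ whereas
$F(0^\omega)=0$. The condition in square brackets fails at $n$, and
$F\in W_x\setminus V_x$.
\end{proof}

\section{Applications to open sets}\label{sec_applications}

\begin{theorem}[Hoyrup]\label{thm_main}\leavevmode
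\begin{enumerate}
\item If $\alpha\geq 2$ is a countable ordinal, then $\KK{\alpha}$ is not
$\KK{\alpha}$-based. In particular, no continuous function maps $\KK{\alpha}$ onto
$\O(\KK{\alpha})$.
\item If $2\leq k<\omega$, then the computable open subsets of $\KK{k}$ are neither
$\Sigma^1_k$-enumerable nor enumerable relative to a $\Delta^1_k$ oracle.
\end{enumerate}
\end{theorem}

We first remove the factor $\Z$ from Proposition \ref{prop_diag}.

\begin{lemma}\label{lem_universal}
For every open set $U\subseteq\X\times\X$, some non-empty open set $O\subseteq\X$
is not a section of $U$. If $\alpha$ is finite and $U$ is computable, then $O$ can
be taken computable.
\end{lemma}

\begin{proof}
As $\alpha\geq 2$, Fact \ref{fact_coding} gives continuous functions
$s:\X\times\Z\to\X$ and $r:\X\to\X\times\Z$ with $r\circ s=\mathrm{id}$, computable
if $\alpha$ is finite. Apply Proposition \ref{prop_diag} to
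$W=\{(x,F):s(x,F)\in U_x\}$, and let $O=r^{-1}(V)$. This set is non-empty because
$V$ is. If $O=U_x$, then for all $F$,
\[
F\in V_x\iff s(x,F)\in O\iff F\in W_x,
\]
which contradicts $V_x\neq W_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
1. Suppose that the range of a continuous function $\phi:\X\to\O(\X)$ is a basis.
Every open set $O$ is then a countable union of values of $\phi$: for each word $u$,
choose if possible one $x$ with $B_u\subseteq\phi(x)\subseteq O$. Fact
\ref{fact_coding} gives a continuous surjection $x\mapsto(x_i)_{i\in\N}$ from $\X$
to $\X^\N$. Every non-empty open set is therefore a section of the open set
$\{(x,x'):\exists i\ x'\in\phi(x_i)\}$, contradicting Lemma \ref{lem_universal}.

2. Let $\X=\KK{k}$, let $A\subseteq\Baire$ be any $\Sigma^1_k$-set and let
$\phi:A\to\O(\X)$ be computable. We show that $\phi$ misses a computable open set.
Take $R$ from Fact \ref{fact_kreisel}, and a computable surjection
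$x\mapsto(a_x,y_x)$ from $\X$ to $\Baire\times\X$ from Fact \ref{fact_coding}.
Define $U\subseteq\X\times\X$ by
\[
U_x=\begin{cases}\phi(a_x)&\text{if }\forall n\,R(a_x,y_x,n),\\
\X&\text{otherwise.}\end{cases}
\]
To semidecide $x'\in U_x$, run the test for $x'\in\phi(a_x)$ in parallel with a
search for $n$ such that $R(a_x,y_x,n)$ fails, and accept if either succeeds. When
$a_x\notin A$ the search succeeds, so the behavior of the test is irrelevant. Thus
$U$ is computable open. Every value of $\phi$ is a section of $U$, so Lemma
\ref{lem_universal} gives a computable open set outside the range of $\phi$.

An enumeration from a $\Sigma^1_k$-set $S\subseteq\N$ gives such a function $\phi$
on $A=\{a:a(0)\in S\}$. An enumeration relative to a $\Delta^1_k$ oracle $z$ gives
one on the $\Sigma^1_k$-set $A=\{a:\forall n\ a(n+1)=z(n)\}$, by using $a(0)$ as the
input and the rest of $a$ as the oracle. Hence both kinds of enumeration miss a
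computable open set.
\end{proof}

\section{Discussion and results}

The proof separates the two reasons why the theorem holds:
\begin{itemize}
\item If the open subsets of a represented space $\Y$ are countable unions of closed
sets, then formula \eqref{eq_V} applies with $\Y$ in place of $\X$, and shows that
$\O(\Y\times\KK{2})$ is not a continuous image of $\Y$.
\item For $\alpha\geq 2$, the space $\KK{\alpha}$ absorbs the factor $\KK{2}$. This
is the step that fails for the Baire space $\KK{1}$, which does parametrize its own
open sets.
\end{itemize}
The results of \cite{Hoy17} on a non-Borel subset of $\O(\Baire)$ and on Markov
computability are separate from Theorem \ref{thm_main}, and we have not revisited
them.

\appendix
\section{Proofs of the classical facts}

The following arguments are standard, and no novelty is claimed for them.

\begin{proof}[Proof of Fact \ref{fact_coding}]
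Retracts are preserved by products and by $\C(-,\N)$, and a subproduct of a product
of non-empty spaces is a retract of it. By unfolding the limit levels, we may assume
that the level of each factor is $0$ or a successor. We use induction on $\alpha$,
the case $\alpha=1$ being clear.

Let $\alpha=\gamma+1$ with $\gamma\geq 1$. Each factor is a retract of
$\KK{\alpha}$. For $\N$, use constant functions and evaluation at a point. For
$\KK{\eta+1}$, use that $\KK{\eta}$ is a retract of $\KK{\gamma}$. So the product is
a retract of $\KK{\alpha}^\N\cong\C(\N\times\KK{\gamma},\N)$. This space is a retract
of $\KK{\alpha}$, because $\N\times\KK{\gamma}$ is a retract of $\KK{\gamma}$. For
finite $\alpha$ and finitely many factors, all these maps can be taken computable.

If $\alpha$ is a limit, the factors are spaces $\KK{\beta_i}$ with $\beta_i<\alpha$.
Choose distinct $\gamma_i$ with $\beta_i<\gamma_i<\alpha$. By induction the product
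is a retract of $\prod_i\KK{\gamma_i}$, which is a subproduct of $\KK{\alpha}$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact_density}]
We show by induction on $k$ that, given $u$ and $v$, one can compute either a point
of $B_u\cap B_v$ or a decidable set containing $B_u$ and disjoint from $B_v$, and
tell which. The fact is the case $u=v$. The claim is clear for $k=0$.

At level $k+1$, let $(u_i,n_i)$ be the pairs occurring in $u$ or $v$. Apply the
procedure of level $k$ to $u_i,u_j$ whenever $n_i\neq n_j$.

Suppose that some call returns a point $y\in B_{u_i}\cap B_{u_j}$. If both pairs
occur in $u$, then $B_u=\emptyset$ and we return the empty set. If both occur in
$v$, then $B_v=\emptyset$ and we return the whole space. Otherwise we may assume
that the $i$th pair occurs in $u$ and the $j$th in $v$, and we return
$\{F:F(y)=n_i\}$.

Suppose now that each call returns a set $C_{ij}$ containing $B_{u_i}$ and disjoint
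from $B_{u_j}$. Put $C_i=\bigcap_{j:\,n_j\neq n_i}C_{ij}$. Let $F(y)=n_i$ for the
least $i$ with $y\in C_i$, and $F(y)=0$ if there is none. A point $y\in B_{u_j}$ lies
in $C_j$ and in no $C_i$ with $n_i\neq n_j$, so $F(y)=n_j$. We return
$F\in B_u\cap B_v$.
\end{proof}

\begin{proof}[Proof of Fact \ref{fact_kreisel}]
For $k=1$ this is the usual normal form of $\Sigma^1_1$-sets. A $\Sigma^1_{k+1}$-set
has the form $A=\{a:\exists b\in\Baire\ \langle a,b\rangle\notin A'\}$ with
$A'\in\Sigma^1_k$. If $R'$ is a predicate for $A'$, then
\begin{align*}
a\in A&\iff\exists b\ \forall y\in\KK{k}\ \exists n\ \neg R'(\langle a,b\rangle,y,n)\\
&\iff\exists b\ \exists F\in\KK{k+1}\ \forall y\in\KK{k}\
\neg R'(\langle a,b\rangle,y,F(y)),
\end{align*}
because the least witness $n$ depends continuously on $y$. The set of $y$ such that
$R'(\langle a,b\rangle,y,F(y))$ holds is open. If it is non-empty, it contains a
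non-empty basic set, hence one of the points $e_u$ of Fact \ref{fact_density}. So
$\forall y$ can be restricted to these points, which makes it a number quantifier.
Finally, Fact \ref{fact_coding} codes $(b,F)$ by one element of $\KK{k+1}$.
\end{proof}

\end{document}
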